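\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\m}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\title[The Coifman--Meyer theorem under Gaussian upper bounds]{The Multilinear Coifman--Meyer Theorem under Gaussian Upper Bounds Alone: Weighted Hardy Space Estimates and Optimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Coifman--Meyer theorem for multilinear spectral multipliers of positive self-adjoint operators $L_1,\dots,L_N$ with Gaussian heat kernel upper bounds on a space of homogeneous type of dimension $n$. We assume no kernel regularity, no product rule, no conservation property and no relation between the operators. The estimates cover weighted Hardy spaces of all exponents, bounded inputs and the weak type endpoint. For unweighted exponents $0<p_i\le 2$ we show that the critical smoothness of the symbol is $\sum_i n(1/p_i-1/2)+(N-1)/2$. The main tool is a decomposition of the low frequency parts of a function which separates their dependence on the scale from their roughness in space.
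\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}

The theorem of Coifman and Meyer \cite{CM} says that an $N$-linear Fourier multiplier $T_\sigma$ with $|\partial^\alpha\sigma(\zeta)|\lesssim|\zeta|^{-|\alpha|}$ obeys H\"older's inequality:
\[
\|T_\sigma(f_1,\dots,f_N)\|_{L^p}\lesssim\prod_{i=1}^N\|f_i\|_{L^{p_i}},\qquad \frac1p=\sum_{i=1}^N\frac1{p_i}.
\]
It was extended to $p<1$ and to the weak type endpoint in \cite{GT,KS}, to Hardy spaces in \cite{GK}, to multiple weights in \cite{LOPTT}, and to symbols of limited smoothness in \cite{To}. It is the estimate behind the Kato--Ponce inequality \cite{KP}.

The linear theory does not need the Fourier transform. Duong, Ouhabaz and Sikora \cite{DOS} proved H\"ormander's multiplier theorem for every nonnegative self-adjoint operator $L$ with Gaussian upper bounds on a doubling space. To our knowledge, no multilinear theorem of this generality has been available.

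Wr\'obel \cite{Wr} introduced the bilinear multipliers $\m(L\otimes I,I\otimes L)(f\otimes g)(x,x)$. He proved their boundedness for $p,p_1,p_2>1$ under a product formula, which requires the product of a high frequency function and a low frequency function to have high frequency. He suggested replacing this formula by a less rigid condition. Bui \cite{Bui} studied the same operators on spaces of homogeneous type under three assumptions: Gaussian upper bounds (A1), H\"older continuity of the heat kernel (A2), and a product rule for kernels (A3). He obtained Leibniz rules in weighted Besov and Triebel--Lizorkin spaces, with a restricted range when (A3) is dropped. See \cite{BHM} for the Dunkl setting. The target spaces in \cite{Bui} have strictly positive smoothness, so the Coifman--Meyer estimate itself is not covered.

The difficulty lies in the paraproduct
\begin{equation}\label{eq-para}
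\sum_k\psi_k(\sqrt L)f\cdot\varphi_k(\sqrt L)g,
\end{equation}
where $\psi_k$ selects one frequency band and $\varphi_k$ all the lower ones. Only one factor has cancellation. The classical proof finds a second cancellation in the spectrum of the product, and Gaussian upper bounds say nothing about that spectrum. The semigroup paraproducts of \cite{Be,Fr,BCF} either contain a second cancellative operator or are estimated by means of a gradient. The theory of multilinear operators with nonsmooth kernels \cite{DGY} extrapolates from one initial bound, which it does not supply.

We show that Gaussian upper bounds alone suffice.

\subsection{Main results}

Let $(X,d,\mu)$ be a metric measure space in which $V(x,r)=\mu(B(x,r))$ is positive and finite, and
\begin{equation}\label{eq-doubling}
V(x,\lambda r)\le c_\star\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1 .
\end{equation}
Let $\Omega\subset X$ be open; the setting of \cite{Bui} is $\Omega=X$. Functions on $\Omega$ are extended by zero. We consider operators $L$ subject to one condition.
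\begin{enumerate}
\item[(A1)] $L$ is nonnegative, self-adjoint and injective on $L^2(\Omega)$, and $e^{-tL}$ has a measurable kernel with
\[
|p_t(x,y)|\le\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big),\qquad x,y\in\Omega,\ t>0 .
\]
\end{enumerate}
Injectivity follows from the kernel bound when $\mu(X)=\infty$. Our test class is $\mathcal E_L=\bigcap_{j\in\mathbb Z}D(L^j)$.

Let $L_1,\dots,L_N$ satisfy (A1), and let $L_i$ act in the $i$-th variable on $L^2(\Omega^N)$. For $\vec f=(f_1,\dots,f_N)$ with $f_i\in\mathcal E_{L_i}$ set
\begin{equation}\label{eq-B}
B_\m\vec f(x)=\m(L_1,\dots,L_N)(f_1\otimes\dots\otimes f_N)(x,\dots,x).
\end{equation}
Lemma \ref{lem-trace} gives a meaning to the restriction to the diagonal without any continuity. Fix $\eta\in C_c^\infty(\R^N\setminus\{0\})$ with $\eta=1$ for $1/2\le|\xi|\le2$. For $s>0$ and $\gamma\in\R$ we measure symbols by the H\"older norms
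\[
\|\m\|_{s,\gamma}=\sup_{t>0}t^{-\gamma}\|\eta\,\m(t\,\cdot)\|_{C^s(\R^N)},\qquad \|\m\|_s=\|\m\|_{s,0}.
\]
Only the values of $\m$ on $(0,\infty)^N$ affect $B_\m$.

Fix an even $\varphi\in C_c^\infty([-2,2])$ with $\varphi=1$ on $[-1,1]$, and put $\psi^\circ(\lambda)=\varphi(\lambda)-\varphi(2\lambda)$. For $0<p<\infty$, $w\in A_\infty$ and $f\in L^2(\Omega)$ define
\[
\|f\|_{H^p_L(w)}=\Big\|\Big(\sum_{j\in\mathbb Z}|\psi^\circ(2^{-j}\sqrt L)f|^2\Big)^{1/2}\Big\|_{L^p(w)} .
\]
For $\Omega=X$ this is the quasi-norm of $\dot F^{0,L}_{p,2}(w)$. It is then equivalent to the $L^p(w)$ norm if $p>1$ and $w\in A_p$, and to the usual Hardy quasi-norms associated with $L$ if $p\le1$; see \cite{BBD} and \cite[Section 3]{Bui}. With $\tau_w=\inf\{\tau:w\in A_\tau\}$, set
\[
\kappa(p,w)=\begin{cases}n\,|1/p-1/2|&\text{if }w\equiv1,\\ n\max\{1/2,\tau_w/p\}&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm-main}
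Let $L_1,\dots,L_N$ satisfy {\rm(A1)}. Let $0<p_i<\infty$, $w_i\in A_\infty$, and
\begin{equation}\label{eq-exponents}
\frac1p=\sum_{i=1}^N\frac1{p_i},\qquad w=\prod_{i=1}^Nw_i^{p/p_i}.
\end{equation}
If
\begin{equation}\label{eq-s}
s>\sum_{i=1}^N\kappa(p_i,w_i)+\frac{N-1}2,
\end{equation}
then for all $f_i\in\mathcal E_{L_i}$,
\begin{equation}\label{eq-main}
\|B_\m\vec f\|_{L^p(w)}\lesssim\|\m\|_s\prod_{i=1}^N\|f_i\|_{H^{p_i}_{L_i}(w_i)} .
\end{equation}
If $w_i\equiv1$ and $p_i\le2$ for all $i$, then \eqref{eq-main} fails for every $s$ below the right side of \eqref{eq-s}, already for $L_i=-\Delta$ on $\R^n$.
\end{thm}

In particular, if $\|\m\|_s<\infty$ for some $s>(N-1)/2$, then $B_\m$ extends to a bounded map $L^2\times\dots\times L^2\to L^{2/N}$. The next result concerns this extension. Write
\[
\mathbf M\vec f(x)=\sup_{B\ni x}\prod_{i=1}^N\fint_B|f_i|\,d\mu .
\]

\begin{thm}\label{thm-endpoint}
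Let $L_1,\dots,L_N$ satisfy {\rm(A1)} and let $s>Nn+(N-1)/2$. For $0<p<\infty$, $w\in A_\infty$ and $f_i\in L^2(\Omega)$,
\begin{equation}\label{eq-CF}
\|B_\m\vec f\|_{L^p(w)}\lesssim\|\m\|_s\|\mathbf M\vec f\|_{L^p(w)},
\end{equation}
and the same holds with $L^{p,\infty}(w)$ on both sides. Consequently, if $1\le p_i\le\infty$ and $1/p=\sum_i1/p_i>0$, then
\[
\|B_\m\vec f\|_{L^{p,\infty}}\lesssim\|\m\|_s\prod_{i=1}^N\|f_i\|_{L^{p_i}},
\]
and $L^{p,\infty}$ may be replaced by $L^p$ when all $p_i>1$.
\end{thm}

For symbols of order $\gamma$ we obtain the Leibniz rule of \cite{Bui} at smoothness zero, with a Lebesgue space as target and without (A2) or (A3).

\begin{cor}\label{cor-Leibniz}
Let $L_1,L_2$ satisfy {\rm(A1)}, and let $\|\m\|_{s,\gamma}<\infty$ for all $s$. Let $0<p_i<\infty$ and $w_i\in A_\infty$, $1\le i\le4$, satisfy
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4},\qquad w=w_1^{p/p_1}w_2^{p/p_2}=w_3^{p/p_3}w_4^{p/p_4}.
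\]
Then for $f\in\mathcal E_{L_1}$ and $g\in\mathcal E_{L_2}$,
\[
\|B_\m(f,g)\|_{L^p(w)}\lesssim\|L_1^\gamma f\|_{H^{p_1}_{L_1}(w_1)}\|g\|_{H^{p_2}_{L_2}(w_2)}+\|f\|_{H^{p_3}_{L_1}(w_3)}\|L_2^\gamma g\|_{H^{p_4}_{L_2}(w_4)} .
\]
\end{cor}

Some comments are in order.
\begin{enumerate}[(i)]
\item Boundedness on $L^{p_1}\times\dots\times L^{p_N}$ for all $1<p_i<\infty$ holds when $s>(Nn+N-1)/2$, and this number is optimal. For $N=1$ it is the index $n/2$ of \cite{DOS}. For $L^2\times L^2\to L^1$ the critical index is $1/2$ in every dimension.
\item For operators with Gaussian bounds, the product formula of \cite{Wr} can be dropped altogether, and so can the restriction $p>1$.
\item By \eqref{eq-CF}, $B_\m$ inherits the estimates of $\mathbf M$ for multiple weights \cite{LOPTT,GLMY}.
\item Under (A1) alone there is no Leibniz rule of positive smoothness, and without kernel bounds Theorem \ref{thm-main} is false. See Subsection \ref{sec-sharp}.
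\item We do not claim that the smoothness is optimal in Theorem \ref{thm-endpoint}, or in Theorem \ref{thm-main} when weights are present or some $p_i>2$.
\end{enumerate}

\medskip
\noindent\textbf{Proof strategy.}
We never examine the spectrum of a product. Instead we prove in Theorem \ref{thm-separation} that, near each dyadic cube $Q$ of generation $k$, the low frequency part of $g$ can be written as
\[
\varphi_k(\sqrt L)g=\sum_\alpha\xi_\alpha(Q)\,e_\alpha
\]
with a bounded number of nonzero terms. The $\xi_\alpha(Q)$ are numbers satisfying a square function estimate. The $e_\alpha$ are bounded functions with no regularity, but they do not depend on $k$. They can therefore be taken out of the sum \eqref{eq-para}, and only linear Littlewood--Paley sums remain. The $e_\alpha$ are produced by a stopping procedure which keeps a list of earlier low frequency parts of $g$. An entry is discarded once it has shrunk by one half modulo the older entries.

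The length of the list is bounded by the trace argument of Li \cite{Li} for harmonic functions of polynomial growth; see also Colding and Minicozzi \cite{CoMi}. The matrix Carleson embedding theorem of Culiuc and Treil \cite{CT} suggested that finite dimensionality could replace regularity, although we do not use it. The good-$\lambda$ arguments follow \cite{Bu,CF}. The expansion of symbols in Fourier series goes back to \cite{CM}; see \cite{BGSY,Wr,Bui} for biradial and spectral symbols.

\subsection{Applications to scattering properties in PDEs}

Let $L_1,L_2$ satisfy (A1) and let $\gamma$ be a positive integer. Consider
\[
\partial_tu=v_1v_2,\qquad\partial_tv_i+L_i^\gamma v_i=0,\qquad(u,v_1,v_2)|_{t=0}=(0,f,g),
\]
which is the system of \cite{Bui} when $L_1=L_2$. For test functions $f,g$ we have $u(t)=B_{\m_t}(f,g)$, where
\[
\m_t(\xi)=\frac{1-e^{-t(\xi_1^\gamma+\xi_2^\gamma)}}{\xi_1^\gamma+\xi_2^\gamma}.
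\]
By Lemma \ref{lem-trace}, $u(t)$ converges uniformly on bounded sets to a limit $u(\infty)$. The symbols $\m_t$, $0<t\le\infty$, are uniformly of order $-\gamma$ in a conic neighbourhood of the closed quadrant. Corollary \ref{cor-Leibniz} gives
\[
\sup_{0<t\le\infty}\|u(t)\|_{L^p(w)}\lesssim\|L_1^{-\gamma}f\|_{H^{p_1}_{L_1}(w_1)}\|g\|_{H^{p_2}_{L_2}(w_2)}+\|f\|_{H^{p_3}_{L_1}(w_3)}\|L_2^{-\gamma}g\|_{H^{p_4}_{L_2}(w_4)} .
\]

Section 2 collects the tools. Section 3 contains two linear square function estimates. The decomposition and the multilinear estimates are proved in Section 4. Section 5 gives examples and proves the sharpness assertion. The proofs of the standard lemmas of Section 2 are in Section 6.

\section{Preliminaries}

\subsection{Muckenhoupt weights and the Fefferman--Stein inequality}

Let $\M$ be the uncentered Hardy--Littlewood maximal operator and $\M_rf=(\M|f|^r)^{1/r}$. A weight $w\in A_\infty$ is doubling, and for some $\beta>0$ and all $c>0$,
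\begin{equation}\label{eq-Ainfty}
\frac{w(E\cap B)}{w(B)}\lesssim\Big(\frac{\mu(E\cap B)}{\mu(B)}\Big)^\beta,\qquad w(\{\M1_E>c\})\lesssim_cw(E)
\end{equation}
for all balls $B$ and measurable sets $E$. If $0<p<\infty$ and $0<r<\min\{2,p/\tau_w\}$, then
\begin{equation}\label{eq-FS}
\|(\M_rf_k)_k\|_{L^p(w;\ell^2)}\lesssim\|(f_k)_k\|_{L^p(w;\ell^2)} .
\end{equation}
See \cite{ST,GLY,BBD}. The weight in \eqref{eq-exponents} is in $A_\infty$ by H\"older's inequality. Weights enter our constants only through these facts. In particular the constants are uniform over weights with bounded $A_1$ characteristic.

\subsection{Kernel estimates and dyadic cubes}

Condition (A1) implies the Davies--Gaffney estimate, so $\cos(t\sqrt L)$ has finite propagation speed \cite{CS}. Multiplying $d$ by a constant, we assume that the speed is at most $1$ for each of our finitely many operators. We normalize the Fourier transform by $F(\lambda)=\int\widehat F(\tau)e^{i\tau\lambda}d\tau$ and fix an integer $M>n/4$. The next three lemmas are standard and are proved in Appendix B.

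\begin{lem}\label{lem-kernel}
Let $L$ satisfy {\rm(A1)}, let $t>0$, and let $F$ be an even Schwartz function.
\begin{enumerate}[\rm(a)]
\item $(I+t^2L)^{-M}$ has a kernel $k_t$ with $\|k_t(x,\cdot)\|_2\lesssim V(x,t)^{-1/2}$. Hence
\[
|F(t\sqrt L)g(x)|\lesssim\frac{\|g\|_2}{V(x,t)^{1/2}},\qquad\|F(t\sqrt L)g\|_2\lesssim\int\frac{|g(y)|}{V(y,t)^{1/2}}\,d\mu(y).
\]
\item If $\supp\widehat F\subset[-b,b]$, then $F(t\sqrt L)g$ vanishes at distance greater than $bt$ from $\supp g$.
\item For every $K$, $|F(t\sqrt L)(x,y)|\lesssim V(y,t)^{-1}(1+d(x,y)/t)^{-K}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem-mean}
Let $u\in L^2(\Omega;\mathbb C^J)$ satisfy $u=1_{[0,3]}(t\sqrt L)u$. For all $r,K>0$ and $x\in X$, with a constant independent of $J$,
\[
\|u\|_{L^\infty(B(x,4t))}^r\lesssim\sum_{h\ge0}2^{-hK}\fint_{B(x,2^ht)}|u|^r\,d\mu .
\]
\end{lem}

For a ball $B$ of radius $r$ define a Hilbertian seminorm on $D(L^M)$ by
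\[
\|v\|_B^2=\fint_B\big(|v|^2+r^{4M}|L^Mv|^2\big)\,d\mu .
\]

\begin{lem}\label{lem-sup}
There is $C_0\ge1$ such that $\|v\|_{L^\infty(\frac12B)}\le C_0\|v\|_B$ for all balls $B$ and all $v\in D(L^M)$.
\end{lem}

Take the same $C_0$ for all our operators and put $A=2C_0$. Fix a negative power $\rho\le1/16$ of $2$ such that
\begin{equation}\label{eq-rho}
2^nc_\star\rho^{4M-n}\le\frac1{8A^2},
\end{equation}
and write $t_k=\rho^k$. By \cite[Theorem 2.2]{HK} there are Borel partitions $\D_k$ of $X$, $k\in\mathbb Z$, such that $\D_{k+1}$ refines $\D_k$ and
\[
B(x_Q,t_k/3)\subset Q\subset B(x_Q,2t_k),\qquad Q\in\D_k .
\]
Cubes of different generations are regarded as different, and $k(Q)$ is the generation of $Q$. We write $Q\preceq R$ if $Q\subset R$ and $k(Q)\ge k(R)$, and $Q\prec R$ if moreover $k(Q)>k(R)$. Set
\[
B_Q=B(x_Q,8t_{k(Q)}),\qquad\|v\|_Q=\|v\|_{B_Q}.
\]
Then $B_Q\subset\frac12B_R$ whenever $Q\prec R$. Two cubes $P,P'$ of the same generation are \emph{adjacent} if $B_P\cap B_{P'}\ne\emptyset$. Each cube is adjacent to a bounded number of cubes.

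\begin{lem}\label{lem-dimension}
{\rm(a)} If $Q\preceq R$, then $\|v\|_Q\le A\|v\|_R$.

{\rm(b)} Let $Q\prec R$. If $e_1,\dots,e_j$ are orthonormal for $\|\cdot\|_R$ and $\|e_i\|_Q\ge1/(2A)$ for all $i$, then $j\le2A^4$.
\end{lem}

\begin{proof}
For $Q\prec R$, \eqref{eq-doubling} and \eqref{eq-rho} give
\[
\|v\|_Q^2\le\fint_{B_Q}|v|^2\,d\mu+\frac1{8A^2}\|v\|_R^2 .
\]
Now (a) follows from Lemma \ref{lem-sup}. For (b), apply that lemma to $\sum c_ie_i$, with $c$ in a countable dense subset of the unit sphere of $\mathbb C^j$. We get $\sum_i|e_i|^2\le C_0^2$ almost everywhere on $\frac12B_R$. Hence
\[
\frac j{4A^2}\le\sum_i\|e_i\|_Q^2\le C_0^2+\frac j{8A^2}.\qedhere
\]
\end{proof}

We fix some more even smooth functions. Let $\psi(\lambda)=\varphi(\lambda)-\varphi(\lambda/\rho)$, which is supported in $\rho\le|\lambda|\le2$. Let $\Phi,\Psi$ be supported in $[-3,3]$, with $\Phi=1$ on $[-2,2]$, $\Psi=1$ for $\rho\le|\lambda|\le2$, and $\Psi=0$ near $0$. Let $\theta_0\not\equiv0$ have a smooth nonnegative Fourier transform supported in $[-1/2,1/2]$. Then $\theta_0>0$ on $[-3,3]$. Put $\theta(\lambda)=\lambda^2\theta_0(\lambda)$, and write
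\[
\varphi_k=\varphi(t_k\,\cdot),\qquad\psi_k=\psi(t_k\,\cdot),\qquad\Theta_k=\theta(t_k\,\cdot).
\]
Since $\psi$ is a finite sum of dyadic dilates of $\psi^\circ$,
\begin{equation}\label{eq-LP}
\|(\psi_k(\sqrt L)f)_k\|_{L^p(w;\ell^2)}\lesssim\|f\|_{H^p_L(w)} .
\end{equation}
By Lemma \ref{lem-kernel}(b), for $P\in\D_k$,
\begin{equation}\label{eq-support}
\Theta_k(\sqrt L)(g1_P)\ \text{ and }\ L^M\Theta_k(\sqrt L)(g1_P)\ \text{ vanish outside }\tfrac12B_P .
\end{equation}

\subsection{The multilinear form}

Let $J_t=\prod_{i=1}^N(I+t^2L_i)^M$ on $L^2(\Omega^N)$. Its domain does not depend on $t>0$.

\begin{lem}\label{lem-trace}
There is a unique linear map $\Tr$ from $D(J_1)$ to measurable functions on $X$ such that $\Tr(g_1\otimes\dots\otimes g_N)=g_1\cdots g_N$ for $g_i\in D(L_i^M)$ and, for each $t>0$,
\begin{equation}\label{eq-trace}
|\Tr F(x)|\lesssim V(x,t)^{-N/2}\|J_tF\|_2\quad\text{for a.e. }x .
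\end{equation}
\end{lem}

The proof is in Appendix A. Formula \eqref{eq-B} means
\[
B_\m\vec f=\Tr\big[\m(L_1,\dots,L_N)(f_1\otimes\dots\otimes f_N)\big].
\]
If $\m$ is bounded and rapidly decreasing, this makes sense for all $f_i\in L^2$. By \eqref{eq-trace}, convergence in the graph norm of $J_1$ implies convergence of the traces in $L^\infty$ of every ball. We call the latter \emph{local uniform convergence}.

\section{Weighted square function estimates associated with $L$}

In this section $L$ satisfies (A1), $0<p<\infty$ and $w\in A_\infty$. For a scalar or vector valued function $g$, and a sequence $a=(a_k)$ of such functions, put
\[
[g]_k=\sum_{Q\in\D_k}\|g\|_{L^\infty(Q)}1_Q,\qquad Sa=\Big(\sum_k[a_k]_k^2\Big)^{1/2}.
\]
Note that $[g]_k$ is nonincreasing in $k$ and that $|g|\le[g]_k$ almost everywhere.

\begin{prop}\label{prop-analysis}
Let $\Lambda\ge1$. Let $F_k:\R\to\mathbb C^J$ be even smooth functions supported in $[-3,3]$, with $F_k(0)=0$ and $|F_k^{(j)}|\le c_j\Lambda^j$ for all $j\ge0$. Then for $\varepsilon>0$ and $f\in L^2$,
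\[
\big\|S\big((F_k(t_k\sqrt L)f)_k\big)\big\|_{L^p(w)}\lesssim\Lambda^{\kappa(p,w)+\varepsilon}\|f\|_{H^p_L(w)},
\]
with a constant independent of $J$ and $\Lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-mean} and \eqref{eq-FS}, it is enough to estimate the sequence $(F_k(t_k\sqrt L)f)_k$ in $L^p(w;\ell^2)$. With $u_k=\psi_k(\sqrt L)f$ we have
\[
F_k(t_k\sqrt L)f=\sum_{l\ge-1}F_k(t_k\sqrt L)u_{k-l}.
\]
For fixed $l$, we have $F_{k+l}(t_{k+l}\sqrt L)u_k=G_k(t_k\sqrt L)u_k$, where $G_k(\lambda)=F_{k+l}(\rho^l\lambda)\Phi(\lambda)$. Since $F_{k+l}(0)=0$,
\[
|G_k^{(j)}|\lesssim_j\min\{1,\Lambda\rho^l\}\Lambda^j .
\]
Summation in $l$ therefore costs only a power of $\log(2\Lambda)$. By \eqref{eq-LP} it remains to prove
\begin{equation}\label{eq-single}
\|(v_k)\|_{L^p(w;\ell^2)}\lesssim\Lambda^{\kappa(p,w)+\varepsilon}\|(u_k)\|_{L^p(w;\ell^2)},\qquad v_k=G_k(t_k\sqrt L)u_k,
\end{equation}
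for even $G_k$ supported in $[-3,3]$ with $|G_k^{(j)}|\lesssim_j\Lambda^j$.

Below, $K$ is arbitrarily large. Let $\Lambda'\ge\Lambda$. Split $G_k$ into pieces with Fourier support in $[-2^h\Lambda',2^h\Lambda']$, $h\ge0$, whose suprema decay faster than any power of $2^{-h}$. Lemma \ref{lem-kernel}(b) and the spectral theorem give
\begin{equation}\label{eq-i}
\fint_{B(x,\Lambda't_k)}|v_k|^2\lesssim\sum_{h\ge0}2^{-hK}\fint_{B(x,2^h\Lambda't_k)}|u_k|^2 .
\end{equation}
Apply Lemma \ref{lem-mean} to $v_k$, enlarge the balls by the factor $\Lambda$, and use \eqref{eq-i}. This yields
\begin{equation}\label{eq-ii}
|v_k(x)|^2\lesssim\Lambda^n\sum_{h\ge0}2^{-hK}\fint_{B(x,2^h\Lambda t_k)}|u_k|^2 .
\end{equation}
These two estimates hold for arbitrary $u_k\in L^2$. For our $u_k$, Lemma \ref{lem-mean} also shows that $|u_k|^r\lesssim(\Lambda')^n\M_ru_k(x)^r$ on $B(x,\Lambda't_k)$. Hence, for $0<r\le2$,
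\begin{equation}\label{eq-iii}
\fint_{B(x,\Lambda't_k)}|u_k|^2\lesssim(\Lambda')^{n(2/r-1)}\M_ru_k(x)^2 .
\end{equation}

\textbf{Case 1: general $w$.} By \eqref{eq-ii} and \eqref{eq-iii}, $|v_k|\lesssim\Lambda^{n/r}\M_ru_k$. Apply \eqref{eq-FS} with $r$ slightly below $\min\{2,p/\tau_w\}$.

\textbf{Case 2: $w\equiv1$ and $p\le2$.} Choose $j$ with $\Lambda\le\rho^{-j}<\Lambda/\rho$, and let $\mathbb E_k$ be the averaging operator over the cubes of $\D_{k-j}$. By \eqref{eq-i} and \eqref{eq-iii},
\[
\mathbb E_k|v_k|^2\lesssim\Lambda^{n(2/r-1)}(\M_ru_k)^2 .
\]
For $g_k\ge0$ and $0<q\le1$ one has the concavity inequality of \cite{Bu},
\[
\int\Big(\sum_kg_k\Big)^q\lesssim\int\Big(\sum_k\mathbb E_kg_k\Big)^q .
\]
Indeed, for a finite sum let $Y_k=\sum_{l\le k}\mathbb E_lg_l$ and $Y=\sup_kY_k$. Then
\[
\int Y^{q-1}\sum_kg_k\le\int\sum_kY_k^{q-1}(Y_k-Y_{k-1})\le\frac1q\int Y^q,
\]
and H\"older's inequality gives the claim. Take $q=p/2$ and $g_k=|v_k|^2$, and apply \eqref{eq-FS} with $r$ slightly below $p$.

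\textbf{Case 3: $w\equiv1$ and $p>2$.} The linear map $(u_k)\mapsto(v_k)$ has norm $O(1)$ on $L^2(\ell^2)$. For $2<p_0<\infty$ its norm on $L^{p_0}(\ell^2)$ is $O(\Lambda^{n/2})$. To see this, sum \eqref{eq-ii} over $k$, integrate against a function in $L^{(p_0/2)'}$, and use the maximal theorem. Interpolation with $p_0$ large gives \eqref{eq-single}.
\end{proof}

Call a scalar sequence $a=(a_k)$ \emph{admissible} if only finitely many $a_k$ are nonzero, and each lies in $L^2(\Omega)$ and is bounded on bounded sets. Define
\[
U_ka=\sum_{j\le k}\Theta_j(\sqrt L)a_j,\qquad U^*a(x)=\sup_{Q\ni x}\|U_{k(Q)}a\|_Q .
\]
By Lemma \ref{lem-sup},
\begin{equation}\label{eq-Usup}
\sup_k\,[U_ka]_k\le C_0\,U^*a .
\end{equation}

\begin{prop}\label{prop-synthesis}
Let $q\in\{1,2\}$, and let $(a^\alpha)$ be a countable family of admissible sequences which vanish outside a common finite range of $k$. Then
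\[
\Big\|\Big(\sum_\alpha(U^*a^\alpha)^q\Big)^{1/q}\Big\|_{L^p(w)}\lesssim\Big\|\Big(\sum_\alpha(Sa^\alpha)^q\Big)^{1/q}\Big\|_{L^p(w)} .
\]
\end{prop}

\begin{proof}
We first prove the scalar unweighted estimate
\begin{equation}\label{eq-scalar}
\|U^*a\|_q\lesssim\|Sa\|_q
\end{equation}
for $q=2$. Let $g=\sum_j\Theta_j(\sqrt L)a_j$ and $r_k=U_ka-\varphi_k(\sqrt L)g$. The spectral theorem gives
\[
\|g\|_2^2\lesssim\sum_j\|a_j\|_2^2,\qquad\|(I+t_k^2L)^Mr_k\|_2\lesssim\sum_j\rho^{|j-k|}\|a_j\|_2 .
\]
By Lemma \ref{lem-kernel}(c), $\|\varphi_k(\sqrt L)g\|_Q\lesssim\inf_Q\M g$ for $Q\in\D_k$. The balls $B_Q$ of one generation have bounded overlap, so
\[
\|U^*a\|_2^2\lesssim\|\M g\|_2^2+\sum_Q\mu(Q)\|r_{k(Q)}\|_Q^2\lesssim\sum_j\|a_j\|_2^2\le\|Sa\|_2^2 .
\]

We now show that \eqref{eq-scalar} for a given $q$ implies the proposition for that $q$. This suffices, since the proposition for $q=2$ contains \eqref{eq-scalar} for $q=1$.

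Denote by $F$ and $G$ the functions on the left and right sides of the assertion. By \eqref{eq-support} and Fatou's lemma, we may assume that there are finitely many $\alpha$ and that each $a^\alpha_k$ has bounded support. Then $F$ is bounded with bounded support. For a cube $R$ let
\[
F_R=\Big(\sum_\alpha\sup_{Q\succeq R}\|U_{k(Q)}a^\alpha\|_Q^q\Big)^{1/q}.
\]
The set $\{F>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $F_R>\lambda$. Fix such an $R$. Put $O=\{G>\varepsilon\lambda\}$ and $\widetilde O=\{\M1_O>c\}$, where $c$ is a small constant depending only on \eqref{eq-doubling}.

Let $b^\alpha$ be obtained from $a^\alpha$ by keeping $a^\alpha_{k(P)}1_P$ only for the cubes $P$ with
\[
k(P)\ge k(R),\qquad P\subset3B_R,\qquad\mu(P\cap O)\le\mu(P)/2 .
\]
If $x\in R\setminus\widetilde O$ and $x\in P'\preceq R$, then every cube adjacent to $P'$ is kept. Thus for $x\in Q\preceq R$, \eqref{eq-support} gives
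\[
\|U_{k(Q)}a^\alpha-U_{k(R)-1}a^\alpha\|_Q=\|U_{k(Q)}b^\alpha\|_Q .
\]
By Lemma \ref{lem-dimension}(a) and the maximality of $R$,
\[
F\le A\lambda+\Big(\sum_\alpha(U^*b^\alpha)^q\Big)^{1/q}\quad\text{on }R\setminus\widetilde O .
\]
Since $[b^\alpha_k]_k\lesssim\M_{1/2}([b^\alpha_k]_k1_{X\setminus O})$, \eqref{eq-scalar} and \eqref{eq-FS} give
\[
\sum_\alpha\|U^*b^\alpha\|_q^q\lesssim\sum_\alpha\int_{X\setminus O}(Sb^\alpha)^q\le\int_{3B_R\setminus O}G^q\lesssim(\varepsilon\lambda)^q\mu(R).
\]
Hence $\mu(\{F>2A\lambda\}\cap R\setminus\widetilde O)\lesssim\varepsilon^q\mu(R)$. Using \eqref{eq-Ainfty} and summing over $R$, we obtain
\[
w(\{F>2A\lambda\})\le C\varepsilon^{q\beta}w(\{F>\lambda\})+Cw(\{G>\varepsilon\lambda\}).
\]
Choose $\varepsilon$ small and integrate against $\lambda^{p-1}d\lambda$.
\end{proof}

For $f\in L^2$ and $K\in\mathbb N$, let $a^{f,K}_j=(\psi/\theta)(t_j\sqrt L)f$ if $-K<j\le K$, and $a_j^{f,K}=0$ otherwise. This sequence is admissible. By its definition and Proposition \ref{prop-analysis},
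\begin{equation}\label{eq-afK}
U_ka^{f,K}=(\varphi_k-\varphi_{-K})(\sqrt L)f\quad(|k|\le K),\qquad\|Sa^{f,K}\|_{L^p(w)}\lesssim\|f\|_{H^p_L(w)} .
\end{equation}
As $L$ is injective, $\varphi_{-K}(\sqrt L)f\to0$ in the graph norm of $L^M$, hence locally uniformly. So \eqref{eq-Usup}, Proposition \ref{prop-synthesis} and Fatou's lemma give
\begin{equation}\label{eq-maximal}
\Big\|\sup_k\,[\varphi_k(\sqrt L)f]_k\Big\|_{L^p(w)}\lesssim\|f\|_{H^p_L(w)} .
\end{equation}

\section{Multilinear estimates}

\subsection{Separation of scale and space}

\begin{thm}\label{thm-separation}
Let $L$ satisfy {\rm(A1)} and put $D=2A^4+1$. For every admissible sequence $a$ there are countably many functions $e_\alpha$ with $\|e_\alpha\|_\infty\le C_0$, and numbers $\xi_\alpha(Q)$, with the following properties.
\begin{enumerate}[\rm(i)]
\item For each cube $Q$, at most $D^2$ of the numbers $\xi_\alpha(Q)$ are nonzero, and
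\[
U_{k(Q)}a=\sum_\alpha\xi_\alpha(Q)e_\alpha\quad\text{a.e. on }\tfrac12B_Q .
\]
\item For each $\alpha$, the cubes with $\xi_\alpha(Q)\ne0$ lie in a bounded set.
\item The function $\Xi(x)=\big(\sum_\alpha\sup_{Q\ni x}|\xi_\alpha(Q)|^2\big)^{1/2}$ satisfies
\[
\|\Xi\|_{L^p(w)}\lesssim\|Sa\|_{L^p(w)},\qquad0<p<\infty,\ w\in A_\infty .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Write $v_Q=U_{k(Q)}a\in D(L^M)$, and let $\dist_Q$ be the distance in the seminorm $\|\cdot\|_Q$. Choose $k_0$ such that $a_k=0$ for $k\le k_0$. For cubes of generation less than $k_0$ we set all coefficients equal to zero, and we do not consider these cubes again.

\smallskip
\textbf{Step 1: the lists.} To each cube $Q$ we attach a list
\[
\mathcal L(Q)=(R_1,\dots,R_h),\qquad R_1\succ\dots\succ R_h=Q .
\]
Once the list is defined, we put $h(Q)=h$ and
\[
W_Q=\operatorname{span}\{v_{R_1},\dots,v_{R_h}\},\qquad W_Q^-=\operatorname{span}\{v_{R_1},\dots,v_{R_{h-1}}\}.
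\]
For $Q\preceq R$ let
\[
\delta(R,Q)=\dist_Q(v_R,W_R^-),\qquad\delta_R=\delta(R,R).
\]
We say that $R$ \emph{survives at} $Q$ if $\delta(R,Q)>\delta_R/2$.

For $Q\in\D_{k_0}$ let $\mathcal L(Q)=(Q)$. If $Q$ is a child of $P$ and $\mathcal L(P)=(R_1,\dots,R_h)$, let
\[
\mathcal L(Q)=(R_1,\dots,R_j,Q),
\]
where $j\in\{0,\dots,h\}$ is the largest index such that $R_1,\dots,R_j$ all survive at $Q$.

By induction, if $R$ occurs in $\mathcal L(Q)$, then $\mathcal L(R)$ is an initial segment of $\mathcal L(P)$ whenever $Q\preceq P\preceq R$. If moreover $R\ne Q$, then $R$ survives at $Q$. Lemma \ref{lem-dimension}(a) gives $\delta(R,Q)\le A\delta(R,P)$ and $\delta(R,P)\le A\delta_R$. Therefore
\begin{equation}\label{eq-survive}
\delta(R,Q)\ge\frac{\delta(R,P)}{2A}>0\qquad\text{if }R\in\mathcal L(Q),\ R\ne Q,\ Q\preceq P\preceq R .
\end{equation}

\smallskip
\textbf{Step 2: the lists are short.} Let $\mathcal L(Q)=(R_1,\dots,R_j,Q)$ with $j\ge1$, and let $P$ be the parent of $Q$. By \eqref{eq-survive} we can apply the Gram--Schmidt process for $\|\cdot\|_P$ to $v_{R_1},\dots,v_{R_j}$. The $i$-th vector obtained has the form $(v_{R_i}-u)/\delta(R_i,P)$ with $u\in W_{R_i}^-$. Its $Q$-seminorm is at least $\delta(R_i,Q)/\delta(R_i,P)\ge1/(2A)$. By Lemma \ref{lem-dimension}(b),
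\[
h(Q)\le D .
\]

Next we claim that
\begin{equation}\label{eq-equivalence}
\|u\|_R\le(2A^2)^D\|u\|_Q\qquad\text{if }R\in\mathcal L(Q),\ u\in W_R .
\end{equation}
We may assume $R\ne Q$. Let $\mathcal L(R)=(R_1,\dots,R_h)$. By \eqref{eq-survive}, both seminorms are norms on $W_R$. Computing Gram determinants in the basis $(v_{R_i})$, we find that the form $\|\cdot\|_Q^2$ has determinant
\[
\prod_{i=1}^h\frac{\delta(R_i,Q)^2}{\delta(R_i,R)^2}\ge(2A)^{-2h}
\]
relative to $\|\cdot\|_R^2$. All its eigenvalues are at most $A^2$. So the smallest one is at least $(2A^2)^{-2D}$, which is \eqref{eq-equivalence}.

\smallskip
\textbf{Step 3: the expansion.} For each cube $R$ choose vectors $\tilde e_{R,l}\in W_R$ which form an orthonormal basis for $\|\cdot\|_R$ modulo vectors of seminorm zero. There are at most $D$ of them. For $\alpha=(R,l)$ put $e_\alpha=\tilde e_{R,l}1_{\frac12B_R}$. Then $\|e_\alpha\|_\infty\le C_0$ by Lemma \ref{lem-sup}.

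Let $\mathcal L(Q)=(R_1,\dots,R_h)$. Put $u_0=0$ and $u_h=v_Q$. For $0<i<h$ let $u_i$ be a point of $W_{R_i}$ nearest to $v_Q$ in $\|\cdot\|_Q$. Then
\[
v_Q=\sum_{i=1}^h(u_i-u_{i-1}),\qquad u_i-u_{i-1}\in W_{R_i},\qquad\|u_i-u_{i-1}\|_Q\le2\dist_Q(v_Q,W_{R_i}^-).
\]
Let $\xi_{R_i,l}(Q)$ be the coefficients of $u_i-u_{i-1}$ in the basis $(\tilde e_{R_i,l})_l$, and set $\xi_{R,l}(Q)=0$ if $R\notin\mathcal L(Q)$. A vector of $R_i$-seminorm zero vanishes almost everywhere on $B_{R_i}$, and $\frac12B_Q\subset\frac12B_{R_i}$. This proves (i) and (ii). By \eqref{eq-equivalence}, for $R\in\mathcal L(Q)$,
\begin{equation}\label{eq-coefficient}
|\xi_{R,l}(Q)|\lesssim\dist_Q(v_Q,W_R^-)\le A\delta_R+\|v_Q-v_R\|_Q .
\end{equation}

\smallskip
\textbf{Step 4: reduction to oscillations.} Fix an integer $h$ with $1\le h\le D$. Let $\mathcal F_h=\{R:h(R)\le h\}$, a family which contains $\D_{k_0}$. For $R\in\mathcal F_h$, let $\mathcal T_h(R)$ consist of the cubes whose nearest strict ancestor in $\mathcal F_h$ is $R$. These collections are pairwise disjoint. With $\sup\emptyset=0$, define
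\[
o_{h,R}(x)=\sup_{x\in Q\in\mathcal T_h(R)}\|v_Q-v_R\|_Q,\qquad O_h=\Big(\sum_{R\in\mathcal F_h}o_{h,R}^2\Big)^{1/2}.
\]

Suppose $h(R)=h$, $R\in\mathcal L(Q)$ and $R\ne Q$. Every $P$ with $Q\preceq P\prec R$ has $h(P)>h$, so $Q\in\mathcal T_h(R)$. By \eqref{eq-coefficient},
\begin{equation}\label{eq-xi}
\sup_{Q\ni x}|\xi_{R,l}(Q)|\lesssim\delta_R1_R(x)+o_{h,R}(x)\qquad\text{if }h(R)=h .
\end{equation}

To sum the numbers $\delta_R$, fix $x$ and let $R^0\succ R^1\succ\cdots$ be the cubes of $\mathcal F_h$ containing $x$. Put $b_j=\delta_{R^j}$ if $h(R^j)=h$, and $b_j=0$ otherwise. Then $b_0=0$, because $v_{R^0}=0$. We claim that
\begin{equation}\label{eq-recursion}
b_{j+1}\le\tfrac12b_j+o_{h,R^j}(x).
\end{equation}
Write $R=R^j$ and $Q=R^{j+1}$, so that $Q\in\mathcal T_h(R)$, and let $P$ be the parent of $Q$. We may assume $h(Q)=h$. Thus $\mathcal L(Q)$ retains exactly $h-1$ entries of $\mathcal L(P)$. All cubes strictly between $Q$ and $R$ have lists longer than $h$.

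If $h(R)<h$, the children of $R$ belong to $\mathcal F_h$. Hence $P=R$, $h(R)=h-1$, and $R$ is retained. So $v_R\in W_Q^-$ and $\delta_Q\le\|v_Q-v_R\|_Q$.

If $h(R)=h$, the first $h$ entries of the list do not change between $R$ and $P$. Hence $W_Q^-=W_R^-$, and $R$ does not survive at $Q$. It follows that
\[
\delta_Q\le\delta(R,Q)+\|v_Q-v_R\|_Q\le\tfrac12\delta_R+\|v_Q-v_R\|_Q .
\]
This proves \eqref{eq-recursion}. Young's inequality now gives $\|(b_j)\|_{\ell^2}\le2O_h(x)$. Together with \eqref{eq-xi}, we obtain
\[
\Xi\lesssim\sum_{1\le h\le D}O_h .
\]

\smallskip
\textbf{Step 5: the oscillation estimate.} Fix $h$. For $R\in\mathcal F_h$, let $a^R$ be obtained from $a$ by keeping $a_{k(P)}1_P$ only when $P$ is adjacent to a cube of $\mathcal T_h(R)$. If $Q\in\mathcal T_h(R)$ and $Q\preceq P'\prec R$, then $P'\in\mathcal T_h(R)$. By \eqref{eq-support},
\[
\|v_Q-v_R\|_Q=\|U_{k(Q)}a^R\|_Q,\qquad Q\in\mathcal T_h(R).
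\]
Thus $o_{h,R}\le U^*a^R$. Each cube $P$ is kept for a bounded number of $R$, so $\sum_R(Sa^R)^2\lesssim(Sa)^2$. Proposition \ref{prop-synthesis} with $q=2$ gives $\|O_h\|_{L^p(w)}\lesssim\|Sa\|_{L^p(w)}$, which proves (iii).
\end{proof}

\subsection{Paraproducts}

From now on $L_1,\dots,L_N$ satisfy (A1). In the next two propositions the exponents and weights are as in \eqref{eq-exponents}.

\begin{prop}\label{prop-paraproduct}
Let $a$ be admissible, let $f_2,\dots,f_N\in L^2$, and set
\[
\Pi_k=\sum_{j\le k}\Theta_j(\sqrt{L_1})a_j\cdot\prod_{i=2}^N\varphi_j(\sqrt{L_i})f_i .
\]
Then
\[
\Big\|\sup_k\,[\Pi_k]_k\Big\|_{L^p(w)}\lesssim\|Sa\|_{L^{p_1}(w_1)}\prod_{i=2}^N\|f_i\|_{H^{p_i}_{L_i}(w_i)} .
\]
\end{prop}

\begin{proof}
For $N=1$ this follows from \eqref{eq-Usup} and Proposition \ref{prop-synthesis}. Let $N\ge2$. By \eqref{eq-afK} and Fatou's lemma, we may replace $\varphi_j(\sqrt{L_i})f_i$ by $U_ja^{f_i,K}$, formed with $L_i$, provided the bound is uniform in $K$.

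Apply Theorem \ref{thm-separation} to each $a^{f_i,K}$, and call the resulting square functions $\Xi_i$. Multiply the $N-1$ expansions. With $\alpha=(\alpha_2,\dots,\alpha_N)$ we get
\[
\prod_{i=2}^NU_{k(Q)}a^{f_i,K}=\sum_\alpha\xi_\alpha(Q)e_\alpha\quad\text{on }\tfrac12B_Q .
\]
Here $\|e_\alpha\|_\infty\lesssim1$, at most $D^{2(N-1)}$ coefficients are nonzero for each $Q$, and
\[
\sum_\alpha\sup_{Q\ni x}|\xi_\alpha(Q)|^2\le\prod_{i=2}^N\Xi_i(x)^2 .
\]

Define admissible sequences by $a^\alpha_j=\sum_{Q\in\D_j}\xi_\alpha(Q)a_j1_Q$. By \eqref{eq-support},
\[
\Pi_k=\sum_\alpha e_\alpha\,U_ka^\alpha,
\]
where $U_k$ is now formed with $L_1$ and the sum is finite on bounded sets. Hence $\sup_k[\Pi_k]_k\lesssim\sum_\alpha U^*a^\alpha$. On the other hand, the Cauchy--Schwarz inequality in $\alpha$ gives
\begin{align*}
\sum_\alpha Sa^\alpha(x)&\le\sum_\alpha\sup_{Q\ni x}|\xi_\alpha(Q)|\Big(\sum_{Q\ni x,\ \xi_\alpha(Q)\ne0}\|a_{k(Q)}\|_{L^\infty(Q)}^2\Big)^{1/2}\\
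&\le D^{N-1}Sa(x)\prod_{i=2}^N\Xi_i(x).
\end{align*}
We conclude by Proposition \ref{prop-synthesis} with $q=1$, H\"older's inequality, Theorem \ref{thm-separation}(iii) and \eqref{eq-afK}.
\end{proof}

\subsection{Proofs of the main results}

Let $\sigma_k$, $k\in\mathbb Z$, be functions on $\R^N$, even in each variable and zero for all but finitely many $k$, such that
\begin{equation}\label{eq-sigma}
\|\sigma_k\|_{C^s}\le1,\qquad\supp\sigma_k\subset\{\lambda\in[-2,2]^N:|\lambda_1|\ge\rho\}.
\end{equation}
For $f_i\in L^2$ put
\[
T_k\vec f=\Tr\big[\sigma_k(t_k\sqrt{L_1},\dots,t_k\sqrt{L_N})(f_1\otimes\dots\otimes f_N)\big],\qquad T^*\vec f=\sup_k\Big[\sum_{j\le k}T_j\vec f\,\Big]_k .
\]
Then $|\sum_kT_k\vec f|\le T^*\vec f$ almost everywhere.

\begin{prop}\label{prop-T}
If \eqref{eq-s} holds, then $\|T^*\vec f\|_{L^p(w)}\lesssim\prod_i\|f_i\|_{H^{p_i}_{L_i}(w_i)}$.
\end{prop}

\begin{proof}
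Write $\kappa_i=\kappa(p_i,w_i)$. By Jackson's approximation theorem on $[-\pi,\pi]^N$,
\[
\sigma_k(\lambda)=\Psi(\lambda_1)\prod_{i\ge2}\Phi(\lambda_i)\sum_{\Lambda=1,2,4,\dots}\Lambda^{-s}P_{k,\Lambda}(\lambda).
\]
Here the $P_{k,\Lambda}$ are uniformly bounded trigonometric polynomials, even and of degree at most $\Lambda$ in each variable. Expand
\[
\Psi(\lambda_1)P_{k,\Lambda}(\lambda)=\sum_{\nu\in\{0,\dots,\Lambda\}^{N-1}}c_{k,\Lambda,\nu}(\lambda_1)\prod_{i\ge2}\cos(\nu_i\lambda_i).
\]
By Bernstein's inequality and Parseval's identity, the vector functions $c_{k,\Lambda}=(c_{k,\Lambda,\nu})_\nu$ satisfy the hypotheses of Proposition \ref{prop-analysis}. So does
\[
\chi^\Lamb=(\Lambda+1)^{-1/2}(\chi_j)_{0\le j\le\Lambda},\qquad\chi_j(\tau)=\Phi(\tau)\cos(j\tau)-\varphi(\tau).
\]

Substitute $\Phi(\lambda_i)\cos(\nu_i\lambda_i)=\varphi(\lambda_i)+\chi_{\nu_i}(\lambda_i)$ and multiply out. We obtain the locally uniformly convergent expansion
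\[
T_k\vec f=\Theta_k(\sqrt{L_1})a_k\cdot\prod_{i\ge2}\varphi_k(\sqrt{L_i})f_i+\sum_\Lambda\Lambda^{-s}\sum_{\emptyset\ne I\subset\{2,\dots,N\}}E_{k,\Lambda,I},
\]
where
\begin{align*}
a_k&=\sum_\Lambda\Lambda^{-s}\big(\theta^{-1}\Psi\,P_{k,\Lambda}(\cdot,0,\dots,0)\big)(t_k\sqrt{L_1})f_1,\\
E_{k,\Lambda,I}&=\sum_\nu c_{k,\Lambda,\nu}(t_k\sqrt{L_1})f_1\prod_{i\in I}\chi_{\nu_i}(t_k\sqrt{L_i})f_i\prod_{i\ge2,\,i\notin I}\varphi_k(\sqrt{L_i})f_i .
\end{align*}
Since $s>\kappa_1$, Proposition \ref{prop-analysis} gives $\|Sa\|_{L^{p_1}(w_1)}\lesssim\|f_1\|_{H^{p_1}_{L_1}(w_1)}$. The first term is therefore covered by Proposition \ref{prop-paraproduct}.

For the other terms set
\[
G_1=S\big((c_{k,\Lambda}(t_k\sqrt{L_1})f_1)_k\big),\qquad G_i=S\big((\chi^\Lambda(t_k\sqrt{L_i})f_i)_k\big)\quad(i\ge2).
\]
Apply the Cauchy--Schwarz inequality first in $\nu$ and then, using $I\ne\emptyset$, in $k$:
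\[
\sum_k[E_{k,\Lambda,I}]_k\le(\Lambda+1)^{(N-1)/2}\,G_1\prod_{i\in I}G_i\prod_{i\ge2,\,i\notin I}\sup_k\,[\varphi_k(\sqrt{L_i})f_i]_k .
\]
The left side dominates $\sup_k[\sum_{j\le k}E_{j,\Lambda,I}]_k$. By H\"older's inequality, Proposition \ref{prop-analysis} and \eqref{eq-maximal}, its $L^p(w)$ quasi-norm is at most
\[
C\Lambda^{(N-1)/2+\sum_i\kappa_i+N\varepsilon}\prod_i\|f_i\|_{H^{p_i}_{L_i}(w_i)} .
\]
For small $\varepsilon$, \eqref{eq-s} allows us to sum over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sigma(\lambda)=\m(\lambda_1^2,\dots,\lambda_N^2)$ and
\[
\sigma^i_k(\lambda)=\sigma(\lambda/t_k)\,\psi(\lambda_i)\prod_{l<i}\varphi(\lambda_l/\rho)\prod_{l>i}\varphi(\lambda_l).
\]
Up to a factor $C\|\m\|_s$ and a permutation of the variables, each family $(\sigma^i_k)_{-K<k\le K}$ satisfies \eqref{eq-sigma}. By telescoping,
\begin{equation}\label{eq-telescope}
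\sum_{i=1}^N\sum_{-K<k\le K}\sigma_k^i(t_k\lambda)=\sigma(\lambda)\Big(\prod_l\varphi_K(\lambda_l)-\prod_l\varphi_{-K}(\lambda_l)\Big).
\end{equation}
Let $B^K$ be the multilinear operator with this symbol in $\sqrt{L_1},\dots,\sqrt{L_N}$. By Proposition \ref{prop-T}, it satisfies \eqref{eq-main} for all $f_i\in L^2$, uniformly in $K$.

The symbols \eqref{eq-telescope} converge boundedly to $\sigma$ on $(0,\infty)^N$. For $f_i\in\mathcal E_{L_i}$, the spectral theorem and \eqref{eq-trace} show that $B^K\vec f\to B_\m\vec f$ locally uniformly. Fatou's lemma gives \eqref{eq-main}. The sharpness assertion is Proposition \ref{prop-sharp} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Leibniz}]
Let $\zeta_1+\zeta_2=1$ be a smooth partition of unity on $\R^2\setminus\{0\}$, homogeneous of degree zero, with $|\xi_i|\gtrsim|\xi|$ on $\supp\zeta_i$. The symbols $\m_i=\m\zeta_i|\xi_i|^{-\gamma}$ have order zero, and
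\[
B_\m(f,g)=B_{\m_1}(L_1^\gamma f,g)+B_{\m_2}(f,L_2^\gamma g).
\]
Apply Theorem \ref{thm-main} to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-endpoint}]
The operators $B^K$ are uniformly bounded from $L^2\times\dots\times L^2$ to $L^{2/N}$. If each $f_i$ has compact spectral support in $(0,\infty)$, then $B^K\vec f=B_\m\vec f$ for large $K$. By density, $B^K\vec f\to B_\m\vec f$ in $L^{2/N}$ for all $f_i\in L^2$. So it suffices to prove \eqref{eq-CF} and its weak version for $T^*$, under \eqref{eq-sigma}.

\smallskip
\textbf{Step 1: weak type.} We claim that for $f_i\in L^1\cap L^2$,
\begin{equation}\label{eq-weak}
\mu(\{T^*\vec f>\lambda\})\lesssim\Big(\lambda^{-1}\prod_i\|f_i\|_1\Big)^{1/N}.
\end{equation}
Choose $r\in(1/2,1)$ with $s>Nn/r+(N-1)/2$. By \cite[Theorem 3.1]{DOS}, $F(L_i)$ is of weak type $(1,1)$ whenever $|\lambda^jF^{(j)}(\lambda)|\le c_j$ for all $j$, with a bound depending on $F$ only through the $c_j$. Apply this to $\sum_j\pm\psi^\circ(2^{-j}\sqrt{L_i})$, and let $g_i$ be the square function in the definition of $\|f_i\|_{H^r_{L_i}(w)}$. The inequalities of Khintchine and Kolmogorov give, for all measurable sets $E$,
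\[
\int_Eg_i^r\,d\mu\lesssim\mu(E)^{1-r}\|f_i\|_1^r .
\]

Let $E\subset\{T^*\vec f>\lambda\}$ have finite positive measure, and put $\omega=(\M1_E)^{1/2}$. By the Coifman--Rochberg lemma, $\omega\in A_1$ uniformly in $E$. Also $\mu(\{\omega>u\})\lesssim u^{-2}\mu(E)$. Since $r>1/2$,
\[
\|f_i\|_{H^r_{L_i}(\omega)}^r=\int_0^1\int_{\{\omega>u\}}g_i^r\,d\mu\,du\lesssim\mu(E)^{1-r}\|f_i\|_1^r .
\]
Proposition \ref{prop-T} with $p_i=r$ and $w_i=\omega$ yields
\[
\lambda^{r/N}\mu(E)\le\int(T^*\vec f)^{r/N}\omega\,d\mu\lesssim\mu(E)^{1-r}\prod_i\|f_i\|_1^{r/N},
\]
and \eqref{eq-weak} follows.

\smallskip
\textbf{Step 2: localization.} A Littlewood--Paley decomposition of the compactly supported function $\sigma_k/\prod_i\theta_0(\lambda_i)^2$ gives
\[
\sigma_k(\lambda)=\sum_{j\ge0}\sigma_{k,j}(\lambda)\prod_i\theta_0(\lambda_i)^2 .
\]
The $\sigma_{k,j}$ are Schwartz functions, even in each variable, with Fourier support in $[-2^j,2^j]^N$ and $\|\sigma_{k,j}\|_\infty\lesssim2^{-js}$. Accordingly $T_k=\sum_jT_{k,j}$, where
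\[
T_{k,j}\vec f=\int_{\R^N}\widehat{\sigma_{k,j}}(\tau)\prod_i\big[\cos(\tau_it_k\sqrt{L_i})\,\theta_0^2(t_k\sqrt{L_i})f_i\big]\,d\tau .
\]
So $T_{k,j}\vec f$ depends only on the values of the $f_i$ within distance $3\cdot2^jt_k$.

Let $B$ be a ball of radius $4\cdot2^jt_k$. Then $V(y,t_k)\gtrsim2^{-jn}\mu(B)$ for $y\in2B$. By \eqref{eq-trace} with $t=t_k$ and Lemma \ref{lem-kernel}(a),
\begin{equation}\label{eq-Tkj}
\begin{aligned}
\|T_{k,j}\vec f\|_{L^\infty(B)}&\lesssim2^{-js}\prod_i\frac{2^{jn/2}}{\mu(B)^{1/2}}\big\|\theta_0(t_k\sqrt{L_i})(f_i1_{2B})\big\|_2\\
&\lesssim2^{-j(s-Nn)}\prod_i\fint_{2B}|f_i|\,d\mu .
\end{aligned}
\end{equation}
In particular $[T_k\vec f]_k\lesssim\mathbf M\vec f$. Hence $T^*\vec f$ has finite quasi-norm whenever $\mathbf M\vec f$ has.

Let $R$ be a cube and put $\vec f_R=(f_i1_{B_R})_i$. If $2^jt_k\le t_{k(R)}$, then $T_{k,j}\vec f=T_{k,j}\vec f_R$ on $R$. For the other $j$, apply \eqref{eq-Tkj} with $B$ centered at $x_R$. As $s>Nn$, this gives
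\begin{equation}\label{eq-tail}
\sum_{k\ge k(R)}\|T_k\vec f-T_k\vec f_R\|_{L^\infty(R)}\lesssim\inf_R\mathbf M\vec f .
\end{equation}

\smallskip
\textbf{Step 3: a good-$\lambda$ inequality.} The set $\{T^*\vec f>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $\|\sum_{k\le k(R)}T_k\vec f\|_{L^\infty(R)}>\lambda$. Suppose that such an $R$ meets $\{\mathbf M\vec f\le\varepsilon\lambda\}$. Let $T_R^*$ be the maximal operator of the subfamily $(\sigma_k)_{k\ge k(R)}$. By maximality and \eqref{eq-tail},
\[
T^*\vec f\le\lambda+C\varepsilon\lambda+T^*_R\vec f_R\quad\text{on }R .
\]
Also $\prod_i\|f_i1_{B_R}\|_1\lesssim\varepsilon\lambda\,\mu(R)^N$. For small $\varepsilon$, \eqref{eq-weak} therefore gives $\mu(R\cap\{T^*\vec f>2\lambda\})\lesssim\varepsilon^{1/N}\mu(R)$. By \eqref{eq-Ainfty},
\[
w(\{T^*\vec f>2\lambda\})\le C\varepsilon^{\beta/N}w(\{T^*\vec f>\lambda\})+w(\{\mathbf M\vec f>\varepsilon\lambda\}).
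\]
This implies \eqref{eq-CF} in $L^p(w)$ and in $L^{p,\infty}(w)$. The last assertions follow from $\mathbf M\vec f\le\prod_i\M f_i$ and H\"older's inequality.
\end{proof}

\section{Applications}

\subsection{Operators with rough heat kernels}

The operators treated in \cite{Bui} have Gaussian upper bounds. So do the following, for which (A2) fails in general.
\begin{enumerate}[(i)]
\item Magnetic Schr\"odinger operators $-(\nabla-i\mathbf a)^2+\mathcal V$ on $\R^n$, with real $\mathbf a\in L^2_{\rm loc}$ and $0\le\mathcal V\in L^1_{\rm loc}$. These include the twisted Laplacian.
\item Real symmetric uniformly elliptic operators in divergence form with Dirichlet conditions on an arbitrary open subset of $\R^n$.
\item The Laplace--Beltrami operator on the connected sum of two copies of $\R^n$, $n\ge3$.
\end{enumerate}
See \cite{Ou} for the first two and \cite{BCF} for the third. Theorems \ref{thm-main} and \ref{thm-endpoint} apply to all of them, and different operators on the same space may be placed in different arguments.

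\subsection{A Calder\'on integral for two unrelated operators}

The following estimate is of interest even for $h\equiv1$ and $p=2$, since the integrand has cancellation on one side only.

\begin{cor}
Let $L_1,L_2$ satisfy {\rm(A1)} and let $1<p<\infty$. For $h\in L^\infty(\Omega)$,
\[
\sup_{0<\varepsilon<T<\infty}\Big\|\int_\varepsilon^Te^{-tL_2}\,h\,L_1e^{-tL_1}\,dt\Big\|_{L^p\to L^p}\lesssim\|h\|_\infty .
\]
\end{cor}

\begin{proof}
The transpose $L_2'g=\overline{L_2\bar g}$ satisfies (A1). Apply the operator in the statement to $f$ and integrate against $g$. The result is $\int h\,B_\m(f,g)\,d\mu$, where $B_\m$ is formed with $L_1,L_2'$ and
\[
\m(\xi)=\frac{\xi_1}{\xi_1+\xi_2}\big(e^{-\varepsilon(\xi_1+\xi_2)}-e^{-T(\xi_1+\xi_2)}\big).
\]
These symbols are uniformly of order zero in a conic neighbourhood of the closed quadrant. Apply Theorem \ref{thm-endpoint} with exponents $p$ and $p'$.
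\end{proof}

\subsection{Optimality}\label{sec-sharp}

\begin{prop}\label{prop-sharp}
Let $L_i=-\Delta$ on $\R^n$ and $w_i\equiv1$. If \eqref{eq-main} holds for all $\m$, then
\[
s\ge\sum_{i=1}^Nn\Big(\frac1{p_i}-\frac12\Big)+\frac{N-1}2 .
\]
\end{prop}

\begin{proof}
Let $f\ne0$ have a smooth, radial, nonnegative Fourier transform supported in $\{1<|\zeta|<2\}$. All its Hardy quasi-norms are finite. Put $u_t=e^{it\sqrt{-\Delta}}f$. By stationary phase there is $c>0$ such that, for large $t$,
\begin{align*}
|u_t(x)|&\lesssim t^{-(n-1)/2}\big(1+\big||x|-t\big|\big)^{-2}&&\text{for all }x,\\
|u_t(x)|&\gtrsim t^{-(n-1)/2}&&\text{if }\big||x|-t\big|\le c .
\end{align*}
Let $b$ be a large constant and let $\Lambda$ be a power of $2$. With the Rudin--Shapiro signs $\epsilon_\nu=\pm1$, the function
\[
g(\tau)=\Lambda^{-1/2}\sum_{\Lambda\le\nu<2\Lambda}\epsilon_\nu e^{ib\nu\tau}
\]
satisfies $\|g\|_\infty\le\sqrt2$. Take $\chi\in C_c^\infty((0,\infty)^N)$ equal to $1$ on $[1,4]^N$, and set
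\[
\m(\xi)=\chi(\xi)\,g\big(\sqrt{\xi_1}+\dots+\sqrt{\xi_N}\big).
\]
Bernstein's inequality gives $\|\m\|_s\lesssim_b\Lambda^s$, while
\[
B_\m(f,\dots,f)=\Lambda^{-1/2}\sum_\nu\epsilon_\nu u_{b\nu}^N .
\]
On the shell $||x|-b\nu|\le c$, the sum of the terms with index different from $\nu$ is at most $Cb^{-2}$ times the modulus of the $\nu$-th term. Fix $b$ so large that $Cb^{-2}\le1/2$ and the shells are disjoint. Their total measure is comparable to $\Lambda^n$. Thus
\[
\|B_\m(f,\dots,f)\|_p\gtrsim\Lambda^{n/p-N(n-1)/2-1/2}.
\]
Letting $\Lambda\to\infty$ gives the claim.
\end{proof}

We finish by justifying comment (iv) of the introduction.

Let $\omega:\R^n\to\{-1,1\}$ be measurable, and let $L=\omega(-\Delta)\omega$. This operator satisfies (A1). With $f$ as in the last proof, $\omega f\in\mathcal E_L$ and
\[
\|L^{\alpha/2}((\omega f)^2)\|_2=\|(-\Delta)^{\alpha/2}(\omega f^2)\|_2 .
\]
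If $\omega$ belongs to no Sobolev space of positive order near the origin, this is infinite for every $\alpha>0$. So (A1) alone gives no Leibniz rule of positive smoothness.

Next let $H=-i\,d/dx$ on $\R$, $L_1=e^H$, $L_2=e^{-H}$ and $\m(\xi)=\xi_1/(\xi_1+\xi_2)$. Then
\[
B_\m(f,g)=(I+e^{-H})^{-1}(fg).
\]
The Fourier transform of a finite measure cannot have different limits at $\pm\infty$, so $(I+e^{-H})^{-1}$ is unbounded on $L^1$. Hence $B_\m$ does not map $L^2\times L^2$ to $L^1$, although $L_1$ and $L_2$ are positive and self-adjoint.

\section{Appendices}

\subsection{Appendix A}

\begin{proof}[Proof of Lemma \ref{lem-trace}]
Let $k_t^i$ be the kernel of $(I+t^2L_i)^{-M}$, and define
\[
\Tr_tF(x)=\int_{\Omega^N}\prod_{i=1}^Nk^i_t(x,y_i)\,(J_tF)(y)\,d\mu(y_1)\cdots d\mu(y_N).
\]
Lemma \ref{lem-kernel}(a) gives \eqref{eq-trace} for $\Tr_t$, and $\Tr_t(g_1\otimes\dots\otimes g_N)=g_1\cdots g_N$ almost everywhere. Finite sums of such tensors are dense in $D(J_1)$ for the graph norm. Hence $\Tr_t$ does not depend on $t$, and it is the only map with the stated properties.
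\end{proof}

If the heat kernels are continuous, the same integral with $k_t^i(x_i,y_i)$ is the continuous representative of $F$. In that case our definition agrees with those of \cite{Bui,Wr}.

\subsection{Appendix B}

\begin{proof}[Proof of Lemma \ref{lem-kernel}]
By (A1) and \eqref{eq-doubling},
\[
\|p_{ut^2}(x,\cdot)\|_2\lesssim(1+u^{-n/4})V(x,t)^{-1/2}.
\]
Integrating against $e^{-u}u^{M-1}du/\Gamma(M)$ gives the bound for $k_t$. The rest of (a) follows from the spectral theorem and duality.

Part (b) follows from $F(t\sqrt L)=\int\widehat F(\tau)\cos(\tau t\sqrt L)\,d\tau$.

For (c), write $F=\sum_{h\ge0}F_h$, where $\supp\widehat{F_h}\subset[-2^h,2^h]$ and $\sup_\lambda(1+\lambda^2)^{2M}|F_h(\lambda)|\lesssim2^{-hK'}$ for every $K'$. Factor out $(I+t^2L)^{-M}$ on both sides. By (a), the kernel of $F_h(t\sqrt L)$ is at most $C2^{-hK'}(V(x,t)V(y,t))^{-1/2}$. By (b), it vanishes when $d(x,y)>2^ht$. Use \eqref{eq-doubling} and sum over $h$.
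\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-mean}]
By H\"older's inequality we may assume $r\le1$. For $K'>n/2$ put
\[
u^*(x)=\operatorname*{ess\,sup}_y|u(y)|(1+d(x,y)/t)^{-K'} .
\]
Since $u=\varphi(t\sqrt L/3)u$, this quantity is finite by Lemma \ref{lem-kernel}(a). By Lemma \ref{lem-kernel}(c),
\begin{align*}
u^*(x)&\lesssim\int\frac{|u(z)|\,d\mu(z)}{V(z,t)(1+d(x,z)/t)^{K'}}\\
&\le u^*(x)^{1-r}\int\frac{|u(z)|^r\,d\mu(z)}{V(z,t)(1+d(x,z)/t)^{K'r}} .
\end{align*}
Cancel $u^*(x)^{1-r}$, split the integral into annuli, and take $K'$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sup}]
Let $\phi_0$ be an even Schwartz function with $\phi_0(0)=1$ and Fourier support in $[-1/(8M),1/(8M)]$. Put
\[
\phi=1-(1-\phi_0)^M,\qquad\zeta(\lambda)=\lambda^{-2M}\big(\phi(\lambda/2)-\phi(\lambda)\big).
\]
By the Paley--Wiener theorem, both are even Schwartz functions with Fourier support in $[-1/8,1/8]$. If $r$ is the radius of $B$, then in $L^2$,
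\[
v=\phi(r\sqrt L)v+\sum_{j\ge0}(2^{-j}r)^{2M}\zeta(2^{-j}r\sqrt L)L^Mv .
\]
By Lemma \ref{lem-kernel}(b), on $\frac12B$ we may replace $v$ and $L^Mv$ on the right by $v1_B$ and $(L^Mv)1_B$. Lemma \ref{lem-kernel}(a) and \eqref{eq-doubling} then give
\[
\|v\|_{L^\infty(\frac12B)}\lesssim\Big(1+\sum_{j\ge0}2^{-j(2M-n/2)}\Big)\|v\|_B\lesssim\|v\|_B .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F. Bernicot, \emph{A $T(1)$-theorem in relation to a semigroup of operators and applications to new paraproducts}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6071--6108.

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, J. \'Ec. polytech. Math. \textbf{3} (2016), 99--161.

\bibitem{BGSY} F. Bernicot, L. Grafakos, L. Song and L. Yan, \emph{The bilinear Bochner--Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

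\bibitem{BBD} H.-Q. Bui, T. A. Bui and X. T. Duong, \emph{Weighted Besov and Triebel--Lizorkin spaces associated with operators and applications}, Forum Math. Sigma \textbf{8} (2020), e11.

\bibitem{Bui} T. A. Bui, \emph{Bilinear and fractional Leibniz rules beyond Euclidean spaces: weighted Besov and Triebel--Lizorkin estimates}, arXiv preprint, October 2025.

\bibitem{BHM} T. A. Bui, X. Han and S. Mukherjee, \emph{Fractional Leibniz rules for the Dunkl Laplacian in Besov and Triebel--Lizorkin spaces}, arXiv:2605.29406.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

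\bibitem{CoMi} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. \textbf{146} (1997), 725--747.

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem}, Proc. Lond. Math. Soc. \textbf{96} (2008), 507--544.

\bibitem{CT} A. Culiuc and S. Treil, \emph{The Carleson embedding theorem with matrix weights}, Int. Math. Res. Not. IMRN (2019), 3301--3312.

\bibitem{DGY} X. T. Duong, L. Grafakos and L. Yan, \emph{Multilinear operators with non-smooth kernels and commutators of singular integrals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2089--2113.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem{Fr} D. Frey, \emph{Paraproducts via $H^\infty$-functional calculus}, Rev. Mat. Iberoam. \textbf{29} (2013), 635--663.

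\bibitem{GK} L. Grafakos and N. Kalton, \emph{Multilinear Calder\'on--Zygmund operators on Hardy spaces}, Collect. Math. \textbf{52} (2001), 169--179.

\bibitem{GLMY} L. Grafakos, L. Liu, D. Maldonado and D. Yang, \emph{Multilinear analysis on metric spaces}, Dissertationes Math. \textbf{497} (2014).

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. \textbf{104} (2009), 296--310.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

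\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{220} (2009), 1222--1264.

\bibitem{Li} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. \textbf{4} (1997), 35--44.

\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton Univ. Press, 2005.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{To} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\bibitem{Wr} B. Wr\'obel, \emph{Approaching bilinear multipliers via a functional calculus}, arXiv:1609.01083.

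\end{thebibliography}
\end{document}
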